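# Bayesian Thermometry of Ultracold Gases with Recycled Single-Atom Probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each measurement on an ultracold gas costs an experimental cycle, so a thermometer should need few of them. For Cs spin probes in a Rb bath, adapting the interaction time has recently lowered this number by a factor of 2.5 and reached the expected Cramér–Rao bound (ECRB) of the chosen readout. Here, we show theoretically that the same probe does much better when it is recycled: atoms are repeatedly filtered by spin state and reset, and only the final survivors are counted. In a reference model with equal collision rates, nine cycles reduce the asymptotic measurement number by a further factor of 18. No protocol without intermediate pulses can gain more than 11.1 in that model. For arbitrary rates, the gain grows without bound with the number of cycles. We then optimize over all adaptive protocols and all single-atom pulse sequences with a finite dead time. With interaction time at most $\tau$, the number of measurements needed for a mean logarithmic error $\epsilon$ is, up to constant factors, $\log(1/\epsilon)+1/[\epsilon\log^2(\Gamma_-\tau)]$, where $\Gamma_-$ is the smallest collision rate. For unrestricted $\tau$ and a short dead time, it is asymptotic to $\log(1/\epsilon)/(2C_\mu)$, where $C_\mu$ is the capacity of the atom-counting channel. All results are analytical and refer to the rate-equation model of the probe.

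## I. Introduction

Impurity atoms can report the temperature of an ultracold gas without the gas being released from its trap [1]. A well-controlled example is a Cs atom in a Rb cloud. Spin-exchange collisions move it along a ladder of seven Zeeman levels [2], and its transient populations depend on the bath temperature [3,4]. Preparing the sample is slow, which makes the number of measurements a central resource.

Bayesian thermometry provides error measures, bounds and design rules suited to this resource [5–8]. Feß *et al.* [9] recently applied it to the Cs probe. Their best protocol counts the atoms left in $m_F=+3$ and adapts the interaction time. It reaches a relative precision of 1% after $106\pm41$ measurements, about 2.5 times fewer than an unoptimized scan. Its error falls as $1/k$ with the measurement number $k$ and follows the ECRB. Further asymptotic progress therefore requires more information per measurement.

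Several sources of such information are known. Repeated measurement of the probe, or a quantum memory, gives information proportional to the interaction time [10,11]. For Hamiltonian parameters under coherent driving, simulations show errors that fall exponentially in $k$ [12]. The Cs probe, however, dephases rapidly and is imaged once per run. Closer to this situation are coarse-grained readouts [13] and the conditional resetting of dissipative probes studied by Li, Tong and Bao [14]. We also draw on kinetic proofreading [15] and on finite-memory statistics, where rare runs of outcomes are used to amplify a small bias [16,17]. For a general memory with $d$ states that reads $n$ coin tosses, the smallest detectable bias is of order $(\log n)^{-(d-2)}$ [18].

Here, we keep the probe, the collision model and the single atom count of Ref. [9], and allow removal and reset pulses during the interaction. We give short pulse sequences that outperform the adaptive protocol of Ref. [9] by an order of magnitude in two reference models. For arbitrary rates, we determine the minimal measurement number, up to constant factors, as a function of the target error and the available interaction time. The simplest recycling sequence attains it. For unrestricted time, we also find the exact leading constant.

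## II. Methods

We first describe the spin dynamics and the pulses that we admit. We then define the likelihood and the figure of merit. Finally, we introduce the protocols to be compared.

### A. Spin Dynamics with Control Pulses

We label the levels by $j=3-m_F\in\{0,\dots,6\}$ and use the logarithmic temperature $y=\log(\theta/\theta_{\rm u})$, with an arbitrary unit $\theta_{\rm u}$. It lies in a compact interval $I$ of length $L$. A prime denotes $\partial_y$, and logarithms are natural. As in Ref. [9], the populations obey

$$
\partial_tP_j=\Gamma_{j-1}(y)P_{j-1}-\Gamma_j(y)P_j,\qquad \Gamma_{-1}=\Gamma_6=0. \tag{1}
$$

We assume that $\Gamma_0,\dots,\Gamma_5$ are known, positive and twice continuously differentiable, with positive slopes $\alpha_j=-\Gamma_j'/\Gamma_j$. In Ref. [9], the bath density contributes $3/2$ to each slope and the rate coefficients contribute with the same sign. We write $\Gamma_\pm$ and $\alpha_\pm$ for the largest and smallest values over $0\le j\le5$ and $y\in I$.

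Since coherences decay quickly, a *pulse* acting independently on each atom is described by a temperature-independent substochastic $7\times7$ matrix. It redistributes populations and may remove atoms from the trap. Optical pumping, radio-frequency sweeps and state-selective push-out are examples. We treat pulses as instantaneous and as leaving the bath unchanged. Successive pulses must be separated by a dead time $\delta>0$, with $\Gamma_+\delta\le1$.

A *schedule* $\lambda$ consists of an initial spin distribution and a finite sequence of pulses. After the last pulse, all remaining atoms are counted. Removed atoms are never detected. The settings of Ref. [9] are schedules with one pulse, which removes all levels but one.

### B. Atom counting, estimation error, and Fisher information

Let $q_\lambda(y)$ be the probability that a loaded atom survives the schedule. The loading is Poissonian with mean $\mu$, which is about 40 in Ref. [9]. The count $n$ is then Poissonian as well, and its Fisher information about $y$ is $\mu F_\lambda$:

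$$
p(n|y;\lambda)=e^{-\mu q_\lambda}\frac{(\mu q_\lambda)^n}{n!},\qquad F_\lambda=\frac{(q_\lambda')^2}{q_\lambda}. \tag{2}
$$

We set $F_\lambda=0$ if no atom can survive.

The prior density $p(y)$ is continuous and positive on $I$, which includes the flat temperature prior of Ref. [9]. A *protocol* chooses each schedule from the earlier counts and returns an estimate $\tilde y\in I$. Its mean logarithmic error [5] is

$$
\bar\epsilon=\mathbb E(\tilde y-y)^2, \tag{3}
$$

averaged over the prior and the data. The posterior mean minimizes this error, so every upper bound that we prove with a simpler estimator also holds for the Bayesian one.

A protocol may stop early, subject to an arbitrary finite maximum length. We define $K(\epsilon,\tau)$ as the infimum of the mean measurement number $\bar k$ over all protocols with $\bar\epsilon\le\epsilon$ whose schedules last at most $\tau$. In $K(\epsilon,\infty)$, any finite duration is allowed.

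The complete trajectory of an atom has Fisher information $\sum_j\alpha_j^2\nu_j$, where $\nu_j$ is its mean number of collisions out of level $j$. This is the standard expression for a Markov jump process. Since the count is a function of the trajectories,

$$
F_\lambda\le\sum_{j=0}^5\alpha_j^2\nu_j . \tag{4}
$$

### C. Measurement Protocols

#### 1. Benchmark Protocol

The adaptive protocol of Ref. [9] prepares and detects level 0. For ideal preparation, $q=e^{-\Gamma_0t}$ and

$$
F=\alpha_0^2(\Gamma_0t)^2e^{-\Gamma_0t}\le F_0:=4e^{-2}\alpha_0^2 . \tag{5}
$$

Our benchmark is the best possible protocol with this readout.

#### 2. Recycling Protocols

Let $G(t;y)$ be the probability of reaching level 6 from level 0 within time $t$, and let $S=1-G$. A cycle starts in level 0, lasts a time $t\ge\delta$, and ends with one of two pulses.

- The *keep-fast* pulse removes levels $0,\dots,5$ and transfers level 6 to level 0.
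- The *keep-slow* pulse removes level 6 and pumps the other levels to level 0.

After $M$ identical cycles,

$$
q=g^M,\qquad F=M^2g^{M-2}(g')^2, \tag{6}
$$

with $g=G$ for keep-fast and $g=S$ for keep-slow. Both responses are strictly monotone in temperature (Sec. V A). They are therefore free of the trajectory intersections that cause ambiguous estimates in Ref. [9].

#### 3. Coded Protocol

Longer schedules can park atoms in level 6, where no further spin exchange occurs. We use this to shape the whole function $q(y)$, so that successive counts transmit a codeword that identifies the temperature.

## III. Results

We begin with the information gained by recycling and compare short schedules with the benchmark. We then bound all schedules and obtain the minimal measurement number. Finally, we remove the restriction on the interaction time. The proofs are in the Supplemental Material, Sec. V.

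### A. Information Gained by Recycling

Suppose that every schedule used by a protocol obeys $F_\lambda(y)\le F_*(y)$, with $F_*$ continuous and positive. For a fixed measurement number $k\to\infty$, any estimator satisfies the ECRB

$$
\liminf_{k\to\infty}k\,\bar\epsilon\ge\frac1\mu\int_I\frac{p(y)}{F_*(y)}\,dy . \tag{7}
$$

Now fix $M$, the pulse type and a continuous cycle time $t(y)\geq\delta$. Let $F(y)$ be Eq. (6) evaluated at $t=t(y)$. A two-stage protocol of the usual kind [19] achieves

$$
\limsup_{k\to\infty}k\,\bar\epsilon\le\frac1\mu\int_I\frac{p(y)}{F(y)}\,dy . \tag{8}
$$

Both statements are standard in form, and we verify them for this model in Secs. V B and V C. As the target error tends to zero, recycling thus reduces the measurement number relative to the benchmark by at least the factor

$$
\mathcal R=\frac{\int_Ip/F_0\,dy}{\int_Ip/F\,dy}. \tag{9}
$$

This factor can be made arbitrarily large. Take $M\ge3$ keep-fast cycles and choose $t(y)$ by $S(t;y)=1/M$. For any rates satisfying the assumptions of Sec. II A,

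$$
F\ge\frac{\alpha_-^2}{e}\log^2M,\qquad \mathcal R\ge\frac e4\,\frac{\alpha_-^2}{\alpha_+^2}\log^2M . \tag{10}
$$

The reason is that failing to cross the ladder in a long cycle is a rare event, whose probability depends exponentially on the rates. Repeating the cycle turns this sensitive but small probability into a loss of order one.

### B. Comparison with the Benchmark Protocol

Equation (10) is conservative at small $M$, where Eq. (6) can be evaluated directly. We do so for two reference models with a common, constant slope $\alpha$. The first has equal rates $\Gamma$. The second has rates in the ratio $3:5:6:6:5:3$, set by the squared matrix elements of the spin-3 lowering operator. In both, $\mathcal R$ is independent of $\alpha$, $\mu$ and the prior.

Without intermediate pulses, each atom leaves each level at most once. Equations (4) and (5) then give

$$
\mathcal R\le\frac{6e^2}{4}<11.1 . \tag{11}
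$$

This ceiling holds for any initial spin distribution, even if the full spin distribution or every collision time is recorded. Table I shows that five keep-fast cycles exceed it in both models, using one atom count.

**Table I. Gain over the benchmark.** Here $x=6t/\langle X\rangle$, where $\langle X\rangle$ is the mean time to cross the ladder, so that $x=\Gamma t$ for equal rates. The last three columns refer to equal rates. The mean number $\nu$ of spin-exchange collisions per loaded atom and the ratio $F/(\alpha^2\nu)$ are given without loss. The last column includes a three-body loss rate $\gamma=0.02\,\Gamma$. The benchmark is always taken at its own optimal time.

| Schedule | $M$ | $x$ | $\mathcal R$, equal rates | $\mathcal R$, unequal rates | $\nu$ | $F/(\alpha^2\nu)$ | $F/F_0$ with loss |
|---|---|---|---|---|---|---|---|
| benchmark | 1 | 2 | 1 | 1 | 2.0 | 0.27 | 1 |
| keep-fast | 1 | 5 | 3.7 | 3.5 | 4.5 | 0.44 | 2.7 |
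| keep-slow | 1 | 8 | 5.2 | 4.7 | 5.6 | 0.50 | 5.0 |
| keep-slow | 6 | 4 | 9.9 | 9.5 | 13.6 | 0.39 | 8.5 |
| keep-fast | 5 | 7 | 12.6 | 11.5 | 15.0 | 0.46 | 3.7 |
| keep-fast | 9 | 8 | 18.2 | 16.2 | 25.2 | 0.39 | 1.7 |

A factor of about five requires no intermediate pulse. It suffices to remove $m_F=-3$ and count the rest. Every recycling schedule in the table also yields more information per collision than the benchmark, so it needs fewer collisions in total for a given precision.

Atom loss separates the two pulse types. Three-body loss is faster in a colder, denser bath. It therefore reinforces the keep-slow signal and opposes the keep-fast signal. At the illustrative loss rate of Table I, six keep-slow cycles retain a gain of 8.5.

For orientation, take $\mu=40$, $\epsilon=10^{-4}$ and $\alpha=2$. The leading-order measurement number $1/(\mu\epsilon F)$ is 115 for the benchmark, comparable to the value measured in Ref. [9]. For the last three rows, with equal rates and no loss, it is about 12, 9 and 6. These values omit the measurements needed to locate the working point, which matter at such small $k$.

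The table does not use the coupled-channel rates of the experiment, although Eq. (6) applies to them unchanged. If the slopes differ, the lossless ratio $F/F_0$ is at least $(\min_j\alpha_j/\alpha_0)^2$ times its common-slope value for the same rate ratios, by Eq. (S1).

### C. Minimal Measurement Number

A general schedule can use the seven levels as a memory, and one might expect the higher powers of the logarithm known for finite memories [17,18]. The dead time excludes them. For $\Gamma_-\tau\ge256$, every schedule of duration at most $\tau$ satisfies

$$
F_\lambda(y)\le c_0\log^2(\Gamma_-\tau), \tag{12}
$$

where $c_0$ depends only on the rates and on $\delta$ (Sec. V E). Between two pulses, a burst of collisions occasionally carries every level to level 6. This erases the stored information, apart from whether the atom is still trapped.

Combining Eq. (12) with an adaptive search gives our central result. There are constants $c_1,c_2,\epsilon_0>0$, depending only on the rates, the prior, $\delta$ and $\mu$, such that

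$$
c_1\le\frac{K(\epsilon,\tau)}{\displaystyle\log\frac1\epsilon+\frac{1}{\epsilon\,\log^2(\Gamma_-\tau)}}\le c_2 \tag{13}
$$

for all $\epsilon\le\epsilon_0$ and all $\tau\ge256/\Gamma_-$.

The lower bound covers all schedules, adaptive rules and estimators (Sec. V B). The upper bound uses only keep-fast cycles and a fixed measurement number (Sec. V F). More elaborate pulse sequences can therefore improve on recycling by at most a constant factor. The constants in our proofs are far apart, so Eq. (13) is a scaling law and does not replace Table I at short times.

At fixed $\tau$, the $1/k$ law of Ref. [9] persists with a smaller prefactor. If $\tau$ grows with the target precision, the error can fall exponentially in $k$, without coherence or entanglement. Equation (13) also fixes the cost: $K$ is of order $\log(1/\epsilon)$ precisely when $\log(\Gamma_-\tau)$ is at least of order $[\epsilon\log(1/\epsilon)]^{-1/2}$.

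### D. The limit of long interaction times

When only measurements are counted, the problem can be solved exactly to leading order. Suppose that $\delta\le\delta_0$, where $\delta_0>0$ depends only on the rates. Then the response of the probe can be programmed at will. For every measurable $q_*:I\to[0,1]$,

$$
\inf_\lambda\int_Ip(y)\,|q_\lambda(y)-q_*(y)|\,dy=0 . \tag{14}
$$

Each measurement thus becomes one use of a channel with a freely chosen input $q\in[0,1]$ and a Poissonian output of mean $\mu q$. Let $C_\mu$ be its capacity, the supremum of the mutual information between input and output, in nats. We show in Secs. V G and V H that

$$
\lim_{\epsilon\to0}\frac{K(\epsilon,\infty)}{\log(1/\epsilon)}=\frac1{2C_\mu}. \tag{15}
$$

Neither the collision rates nor the prior appear in this limit.

Equation (14) also gives a finite statement for the parameters of Ref. [9]. For $\mu=40$ and a flat prior between 500 and 1500 nK, five measurements suffice for $\bar\epsilon<10^{-4}$, whatever the rates. The schedules behind this statement and Eq. (15) are impractically long. They identify the limit of the model when interaction time is free.

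## IV. Conclusion

We have shown that the ECRB reached in Ref. [9] can be lowered substantially with the same probe and one atom count per run. In the equal-rate model, a different final push-out gains a factor of 5.2, and nine recycling cycles gain a factor of 18. For arbitrary rates, the optimal information per measurement grows as the squared logarithm of the interaction time, and recycling attains this scaling. The resulting measurement number is given by Eq. (13), and its exact long-time limit by Eq. (15).

These are theoretical results for Eq. (1) with ideal pulses and calibrated rates. In an experiment, atom loss, reverse collisions and pulse errors will limit the useful number of cycles. Bath depletion also needs attention. With 40 probes, the last row of Table I flips about 1000 bath spins per run, out of roughly 6600 in Ref. [9]. That schedule would require a larger bath, fewer probes or a model that includes depletion. A saving in measurements also saves laboratory time only if preparation takes up most of a run. The keep-slow schedules, which tolerate loss well, are the natural first test.

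Two theoretical questions remain open: the optimal schedule at a given finite duration, and the exact cost of locating the working point when only a few measurements are made.

## Data Availability

No experimental or simulated data were generated. Table I evaluates the closed formulas of Sec. V D.

## V. Supplemental Material

### A. Response of the recycled probe

The time to cross the ladder is $X=\sum_{j=0}^5E_j/\Gamma_j$, with independent unit exponential variables $E_j$. Hence $G=\Pr(X\le t)$ depends only on the products $\Gamma_jt$ and increases with each of them. It follows that

$$
\phi:=t\,\partial_tG=\sum_j\Gamma_j\frac{\partial G}{\partial\Gamma_j},\qquad S'=\sum_j\alpha_j\Gamma_j\frac{\partial G}{\partial\Gamma_j},
$$

with nonnegative terms. Therefore

$$
\phi\,\min_j\alpha_j\le S'\le\phi\,\max_j\alpha_j . \tag{S1}
$$

A sum of independent variables with nondecreasing hazard rates has a nondecreasing hazard rate [20]. Thus $-\log S$ is convex in $t$. It vanishes at $t=0$, so $\phi/S\ge-\log S$. Moreover, $\partial_tG=\Gamma_5P_5\le\Gamma_+S$. Together with Eq. (S1), this gives

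$$
\alpha_-S\log(1/S)\le S'\le\alpha_+\Gamma_+t\,S . \tag{S2}
$$

In particular, $S'>0$ for $t>0$.

Fix $y_0\in I$ and choose $t$ by $S(t;y_0)=1/M$. This time depends continuously on $y_0$. The first waiting time alone gives $S\ge e^{-\Gamma_+t}$. Markov's inequality for $e^{\Gamma_-X/2}$ gives $S\le2^6e^{-\Gamma_-t/2}$. Hence

$$
\frac{\log M}{\Gamma_+}\le t\le\frac{2\log(64M)}{\Gamma_-}, \tag{S3}
$$

and $t\ge\delta$ for $M\ge3$. We say that the corresponding keep-fast schedule is *centered* at $y_0$. By Eqs. (6) and (S2),

$$
F(y_0)\ge(1-1/M)^{M-2}\,\alpha_-^2\log^2M\ge e^{-1}\alpha_-^2\log^2M .
$$

Together with $F_0\le4e^{-2}\alpha_+^2$, this proves Eq. (10).

We also need the response near $y_0$. For $M\ge16$, Eq. (S3) gives $t\le5\log M/\Gamma_-\le M/\Gamma_-$, so the schedule lasts at most $M^2/\Gamma_-$. Define

$$
A=\frac{5\alpha_+\Gamma_+}{\Gamma_-},\qquad w=\frac{\log2}{A\log M}.
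$$

Equation (S2) gives $|(\log S)'|\le A\log M$. For $|y-y_0|\le w$, we therefore have $1/(2M)\le S\le2/M$ and $G^{M-1}\ge(1-2/M)^M>1/9$. Using Eq. (S2) again,

$$
-q'=MG^{M-1}S'\ge\frac{\alpha_-}{18}\log\frac M2\ge\frac{\alpha_-}{24}\log M
\qquad(y\in I,\ |y-y_0|\le w). \tag{S4}
$$

### B. Lower bounds on the measurement number

Let $0\le\chi\le p$ be a weight supported on a subinterval of $I$, with $\sqrt\chi$ continuously differentiable and zero at its ends. The Fisher information of an adaptive record is the expected sum of the Fisher informations of its measurements. The van Trees inequality [21], applied to the normalized weight, reads

$$
\int\chi\,\mathbb E_y(\tilde y-y)^2dy\ \ge\
\frac{\left(\int\chi\,dy\right)^2}{Q_\chi+\mu\int\chi\,\mathbb E_y\sum_{i\le k}F_{\lambda_i}(y)\,dy},
\qquad Q_\chi=\int\frac{\chi'^2}{\chi}dy . \tag{S5}
$$

Here $\mathbb E_y$ averages over the data at fixed $y$. Early stopping is included by padding the record with empty measurements.

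To obtain Eq. (7), split $I$ into intervals $I_r$ with weights $\chi_r$ and add the inequalities (S5). This gives

$$
\liminf_{k\to\infty} k\bar\epsilon\ge\sum_r\frac{\int\chi_r\,dy}{\mu\max_{I_r}F_*}.
$$

Let $\int\chi_r$ approach $\int_{I_r}p$, and then refine the partition.

For Eq. (13), fix one nonzero weight $\chi$. Since $\chi\le p$, Eqs. (12) and (S5) imply

$$
K(\epsilon,\tau)\ge\frac{(\int\chi\,dy)^2/\epsilon-Q_\chi}{\mu c_0\log^2(\Gamma_-\tau)} . \tag{S6}
$$

A second bound follows from the usual entropy argument [22,23]. Conditioned on the earlier record, a measurement that is performed has mutual information at most $C_\mu$ with $y$. By the chain rule, the entire record has mutual information at most $C_\mu\sum_i\Pr(k\ge i)=C_\mu\bar k$.

A Gaussian maximizes the entropy at a given second moment. The same mutual information is therefore at least $h(p)-\frac12\log(2\pi e\bar\epsilon)$, where $h(p)$ is the differential entropy of the prior. For every $\tau\le\infty$,

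$$
K(\epsilon,\tau)\ge\frac{\log(1/\epsilon)+2h(p)-\log(2\pi e)}{2C_\mu}. \tag{S7}
$$

The capacity is finite because the count has mean at most $\mu$ and hence bounded entropy. For small $\epsilon$, averaging Eqs. (S6) and (S7) gives the lower bound in Eq. (13).

### C. Attaining the expected Cramér–Rao bound

Suppose that $q$ is monotone on an interval $W$ containing $y$. Repeat the schedule $m$ times and form $\hat q=\sum_in_i/(m\mu)$, which has mean $q(y)$ and variance $q(y)/(m\mu)$. Replace $\hat q$ by the nearest point of $q(W)$ and invert $q$. The replacement cannot increase the distance from $q(y)$, so

$$
|\tilde y-y|\le\frac{|\hat q-q(y)|}{\min_W|q'|},\qquad
\mathbb E_y(\tilde y-y)^2\le\frac{q(y)}{m\mu\,\min_W(q')^2}. \tag{S8}
$$

In the first stage, apply this estimator with $W=I$, $m=\lceil\sqrt k\rceil$ and one fixed recycling schedule. Call the result $y_0$. Since $|q'|$ is bounded below, the Poisson Chernoff bound gives

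$$
\Pr\left(|y_0-y|>k^{-1/8}\right)\le2e^{-ck^{1/4}}=o(1/k)
$$

for some $c>0$, uniformly in $y$.

In the second stage, spend the remaining $k(1-o(1))$ measurements at cycle time $t(y_0)$, with $W=I\cap[y_0-k^{-1/8},y_0+k^{-1/8}]$. If $y\in W$, uniform continuity turns Eq. (S8) into $(1+o(1))/[k\mu F(y)]$, uniformly in $y$. Otherwise, the squared error is at most $L^2$. Averaging over the prior proves Eq. (8).

### D. Reference models

For a common slope, Eq. (S1) gives $|g'|=\alpha\phi$. Hence

$$
\mathcal R=\frac{e^2}4M^2g^{M-2}\phi^2 .
$$

For equal rates,

$$
S=e^{-x}\sum_{j=0}^5\frac{x^j}{j!},\qquad\phi=\frac{x^6e^{-x}}{120}.
$$

For unequal rates, choose the unit of time so that they equal $3,5,6,6,5,3$. Then $\langle X\rangle=7/5$ and $t=7x/30$. Inverting the Laplace transform $8100/[(s+3)(s+5)(s+6)]^2$ of the density of $X$ gives

$$
S=(75t-100)e^{-3t}+(405t-324)e^{-5t}+(150t+425)e^{-6t},\qquad\phi=-t\,\partial_tS .
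$$

The values needed for Table I are:

| $x$ | 4 | 5 | 7 | 8 |
|---|---|---|---|---|
| $S$, equal rates | 0.785 | 0.616 | 0.301 | 0.191 |
| $\phi$, equal rates | 0.625 | 0.877 | 0.894 | 0.733 |
| $S$, unequal rates | 0.773 | 0.605 | 0.301 | 0.196 |
| $\phi$, unequal rates | 0.633 | 0.860 | 0.854 | 0.704 |

For equal rates, the number of collisions in one cycle is a Poisson variable of mean $x$, capped at 6. Summing over the cycles that an atom enters gives

$$
\nu=(xS-\phi+6G)\,\frac{1-g^M}{1-g}.
$$

We model three-body loss by a level-independent rate $\gamma\propto\Gamma^2$, as appropriate when $\Gamma$ is proportional to the bath density. Then $q=e^{-M\gamma t}g^M$ and

$$
F=\alpha^2M^2e^{-M\gamma t}g^M\left(\frac\phi g\pm2\gamma t\right)^2,\qquad
F_0=4e^{-2}\alpha^2\left(\frac{\Gamma+2\gamma}{\Gamma+\gamma}\right)^2 .
$$

The upper sign applies to keep-slow. The ratio of these two expressions at $\gamma=0.02\,\Gamma$ is the last column of Table I.

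### E. The Fisher information of an arbitrary schedule

Here, we prove Eq. (12). We condition on a temperature-independent part of the collision noise, in analogy with the random restrictions of Refs. [17,18].

Assign to each level $j\le5$ an independent Poisson clock of rate $\Gamma_j(y)$. An atom in level $j$ advances when this clock rings. Split each clock into two independent ones: a *base* clock of rate $\Gamma_-/2$ and an *excess* clock of rate $\Gamma_j-\Gamma_-/2\ge\Gamma_j/2$. Let $\omega$ be the record of all base clocks. Its distribution does not depend on $y$.

*Erasure of the spin state.* Divide $[0,\tau]$ into slots of length $\delta$. Each complete slot contains an open pulse-free interval of length $\delta/2$. Fix one such interval per slot and divide it into six equal parts, numbered $0,\dots,5$. Call the slot *erasing* if base clock $j$ rings in part $j$ for every $j$. Slots are erasing independently, with probability

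$$
\rho=\left(1-e^{-\Gamma_-\delta/24}\right)^6 .
$$

After part $j$ of an erasing slot, a trapped atom is in level $j+1$ or higher, whatever the excess clocks do. At the end of the interval it is in level 6.

Given $\omega$, these end points cut the schedule into blocks. Each block starts from a spin distribution that does not depend on $y$. By the Markov property, the conditional survival probability factorizes as

$$
q_\omega=\prod_bs_b,
$$

where $s_b$ is the probability that an atom entering block $b$ survives it.

*Sensitivity of one block.* Let $R$ be the length of the longest run of complete non-erasing slots. A block lasts at most $(R+2)\delta$. It therefore contains at most $R+4$ pulse-free stretches and at most $6(R+4)$ collisions.

Given $\omega$, the derivative of the log-likelihood of the atom's path in a block is

$$
Z=\sum_{\text{excess jumps}}\frac{\Gamma_j'}{\Gamma_j-\Gamma_-/2}-\int\Gamma'_{j(t)}\,dt .
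$$

The integral runs over the time spent trapped in levels $0,\dots,5$. The first contribution lies in $[-12\alpha_+(R+4),0]$. The second lies in $[0,\alpha_+(R+2)]$, because $\Gamma_+\delta\le1$. Thus $|Z|\le z:=12\alpha_+(R+4)$.

Since $Z$ has mean zero, $s_b'=\mathbb E[Z\mathbf 1_{\rm survives}]=-\mathbb E[Z\mathbf 1_{\rm removed}]$. Consequently,

$$
|s_b'|\le z\min(s_b,1-s_b)\le2z\,s_b(1-s_b)\le2z\,s_b\log(1/s_b).
$$

If $q_\omega>0$, summing over blocks gives $|(\log q_\omega)'|\le2z\log(1/q_\omega)$. Hence

$$
(q_\omega')^2\le4z^2q_\omega^2\log^2q_\omega\le16e^{-2}z^2q_\omega .
$$

If $q_\omega=0$, some $s_b$ vanishes together with its derivative, and the final bound still holds.

*Averaging.* We have $q=\mathbb Eq_\omega$. Because $R\le\tau/\delta$, the derivatives $q_\omega'$ are uniformly bounded, and $q'=\mathbb Eq_\omega'$. The Cauchy–Schwarz inequality gives $(q')^2\le16e^{-2}q\,\mathbb Ez^2$.

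A union bound over the first slot of a run gives $\Pr(R\ge r)\le(\tau/\delta)e^{-\rho r}$. Thus $R$ is stochastically dominated by $[\log(\tau/\delta)+E]/\rho$, with $E$ a unit exponential variable. By the triangle inequality for the root mean square,

$$
\sqrt{F_\lambda}\le\frac{48\alpha_+}{e}\left[4+\frac{\log(\tau/\delta)+\sqrt2}{\rho}\right]. \tag{S9}
$$

This implies Eq. (12).

### F. Adaptive search with recycled probes

We now prove the upper bound in Eq. (13). The search is a variant of noisy bisection [24], with shifted grids as in Ref. [25]. For $\epsilon\le1/9$, set

$$
M=\min\left\{\left\lfloor\sqrt{\Gamma_-\tau}\right\rfloor,\ \left\lceil e^{1/\sqrt\epsilon}\right\rceil\right\}\ge16 .
$$

By Sec. V A, all centered schedules with this $M$ last at most $\tau$. Let $\Delta=w/3$.

*Comparing $y$ with a point.* Use the schedule centered at $y_0\in I$. If $|y-y_0|\ge\Delta$, monotonicity and Eq. (S4) show that $q(y)-q(y_0)$ has the sign of $y_0-y$. Its modulus is at least $\beta=\alpha_-\log2/(72A)$.

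By Chebyshev's inequality, $\lceil64/(\mu\beta^2)\rceil$ measurements determine this sign with error probability at most $1/64$. This number does not depend on $\epsilon$ or $\tau$.

*Locating $y$.* Split the lattice $2\Delta\mathbb Z$ into three grids of spacing $6\Delta=2w$. Each grid cuts $I$ into at most $N_c=L/(2w)+2=O(\epsilon^{-1/2})$ cells. The true $y$ is closer than $\Delta$ to at most one lattice point. Hence at least two grids are *safe*, meaning that the error bound above holds at all their points in $I$.

Run the following search on each grid, starting with equal weights on its cells.

1. Select a cell such that the cells on either side carry at most half of the total weight.
2. Compare $y$ with those of its two end points that are interior to $I$.
3. Divide by 4 the weight of every cell that is inconsistent with the answers.

On a safe grid, let $\Phi$ be the total weight of the wrong cells divided by the weight of the true cell. Suppose that all answers in a step are right. If the selected cell is the true one, all wrong weights are divided by 4. Otherwise, wrong cells carrying at least half of the total weight are divided by 4. In both cases, $\Phi$ is multiplied by at most $5/8$.

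A wrong answer occurs with conditional probability at most $1/32$ and multiplies $\Phi$ by at most 4. Each step therefore multiplies $\mathbb E\Phi$ by at most $5/8+4/32=3/4$. If a heaviest cell is wrong, then $\Phi\ge1$. After $r$ steps, this has probability at most $N_c(3/4)^r$.

Let $y_0$ be the median of the midpoints of the heaviest cells of the three grids. If two safe grids succeed, then $|y_0-y|\le w$. With $r=O(\log(1/\epsilon))$ steps, the failure probability is at most $\epsilon/(2L^2)$. Failures then contribute at most $\epsilon/2$ to the error.

*Refining the estimate.* Repeat the schedule centered at $y_0$

$$
m=\left\lceil\frac{1152}{\mu\,\alpha_-^2\,\epsilon\log^2M}\right\rceil
$$

times, and use the estimator of Sec. V C on $W=I\cap[y_0-w,y_0+w]$. If $y\in W$, Eqs. (S4) and (S8) bound its mean squared error by $\epsilon/2$.

Our choice of $M$ gives $m=O\big(1+1/[\epsilon\log^2(\Gamma_-\tau)]\big)$. Adding the $O(\log(1/\epsilon))$ measurements of the search completes the proof of Eq. (13).

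### G. Programming the response

To prove Eq. (14), we use $u=\Gamma_0(y)$ as the variable. It ranges over a compact interval $J$, and $\Gamma_1$ is a twice continuously differentiable function of it. A dot denotes $\partial_u$.

An atom starting in level 0 is in level 1 after time $\delta$ with probability

$$
e^{\psi(u)}=u\delta\int_0^1e^{-\delta[su+(1-s)\Gamma_1]}\,ds .
$$

As $\delta\to0$, we have $\dot\psi=1/u+O(\delta)$ and $\ddot\psi=-1/u^2+O(\delta)$, uniformly on $J$. Choose $\delta_0$ so that $\dot\psi\ge\delta$ and $\ddot\psi<0$ on $J$ whenever $\delta\le\delta_0$.

For an integer $N\ge1$, a point $v\in J$ and a probability $a$, consider the following sequence, which starts in level 0.

1. Repeat $N$ times: wait for $\delta$, then send level 1 to level 0 and every other level to level 6.
2. Wait for $N\dot\psi(v)$. Then remove atoms in level 0 with probability $a$, and reset all remaining atoms to level 0.

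An atom that fails any test in step 1 stays in level 6 until the reset. The removal probability is therefore $a\,e^{N[\psi(u)-\dot\psi(v)u]}$. Up to a positive factor independent of $u$, this equals $a\,e^{-ND(u,v)}$, where

$$
D(u,v)=\psi(v)+\dot\psi(v)(u-v)-\psi(u).
$$

Repeat the sequence $M$ times with $a$ proportional to $1/M$, and let $M\to\infty$. For any chosen $c\ge0$, the survival probability can be made to converge uniformly to $\exp[-c\,e^{-ND(u,v)}]$.

Concatenating schedules multiplies their survival probabilities. By taking Riemann sums, we can thus approximate $e^{-f_N}$ uniformly, where

$$
f_N(u)=\int_J\sqrt{\frac{N|\ddot\psi(v)|}{2\pi}}\;f(v)\,e^{-ND(u,v)}\,dv
$$

and $f\ge0$ is any continuous function.

Taylor's theorem gives $D\ge\frac12\min_J|\ddot\psi|\,(u-v)^2$. It also gives $D=\frac12|\ddot\psi(u)|(u-v)^2(1+o(1))$ as $v\to u$. Substituting $v=u+s/\sqrt N$ and using dominated convergence, we find $f_N(u)\to f(u)$ at every interior point of $J$.

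Hence $e^{-f_N}\to e^{-f}$ in $L^1(p)$. The functions $e^{-f}$ are dense in $L^1(p)$ among measurable functions with values in $[0,1]$, which proves Eq. (14).

### H. The coded protocol

Consider a protocol of bounded length that uses finitely many arbitrary response functions. Poisson distributions with means $\mu q$ and $\mu q_*$ differ by at most $\mu|q-q_*|$ in total variation. By Eq. (14), we can replace the response functions by schedules while changing the joint distribution of $y$ and the record arbitrarily little. Both $\bar\epsilon$ and $\bar k$ are expectations of bounded quantities, so they also change arbitrarily little. It therefore suffices to construct a protocol with arbitrary responses.

We use coding followed by confirmation [26]. Fix $0<\eta<1$ and split $I$ into $N_c=\lceil L/\sqrt\epsilon\rceil$ equal cells. For small $\epsilon$, Shannon's coding theorem [22] provides $N_c$ codewords in $[0,1]^b$, with $b\le(1+\eta)\log N_c/C_\mu$ and maximal decoding error at most $\eta$. Assign one codeword to each cell. A round has two parts.

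1. Make $b$ measurements, where the $i$th response at $y$ is the $i$th letter of the codeword of the cell containing $y$. Decode a cell.
2. Make $b_0=\lceil\mu^{-1}\log(1/\eta)\rceil$ measurements with response 1 on the decoded cell and 0 elsewhere. If any atom is seen, stop and return the midpoint of that cell.

A wrong cell is never accepted, and an accepted midpoint has squared error at most $\epsilon/4$. Each round ends in acceptance with probability at least $(1-\eta)^2$. Allow a finite number of rounds, large enough that the probability of no acceptance is at most $\epsilon/(4L^2)$. Then

$$
\bar\epsilon\le\frac\epsilon2,\qquad\bar k\le\frac{b+b_0}{(1-\eta)^2}.
$$

Letting $\epsilon\to0$ and then $\eta\to0$ gives the upper bound in Eq. (15). Equation (S7) gives the matching lower bound.

Finally, take $\mu=40$ and a flat temperature prior between 500 and 1500 nK, so that $p(y)\propto e^y$ and $L=\log3$. Split $I$ into 32 cells of width $\ell=L/32$. Let five responses equal the five binary digits of the cell index, and read a digit as 1 if any atom is seen. Each digit is misread with probability at most $e^{-40}$. Returning the midpoint of the decoded cell gives

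$$
\bar\epsilon\le\frac{\ell^2}{12}\cosh\frac\ell2+5e^{-40}L^2<9.9\times10^{-5}.
$$

After replacing the responses by sufficiently accurate schedules, the error remains below $10^{-4}$. Hence $K(10^{-4},\infty)\le5$.
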